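# Consistent hashing of doubling metrics in MPC: a short proof by random pivots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhore, Filtser, Oh, Shin and Singh showed that a $(\Gamma,2^{O(\mathrm{ddim}/\Gamma)})$-consistent hash of a doubling metric, together with its approximate neighborhood hash pairs, can be sampled in $O(\mathrm{ddim}/\sigma^3)$ MPC rounds with local memory $n^\sigma$. We give a short proof whose only outside tools are MPC sorting and aggregation. The algorithm repeats one operation: split a cell by a ball of random radius around a random pivot. It computes no nets, and its cells never overlap. It takes $O(1/\sigma^2)$ rounds, independently of the dimension.

## 1. Introduction

**Setting.** Let $P$ be a set of $n$ points in a metric space $(X,d)$ of doubling dimension $\mathrm{ddim}\ge1$. This means that every closed ball $B(x,R)$ is covered by at most $2^{\mathrm{ddim}}$ balls of radius $R/2$. The *aspect ratio* of $P$ is its largest distance divided by its smallest nonzero distance. Logarithms are binary unless a base is shown.

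In the Massively Parallel Computation (MPC) model, $P$ is spread over machines with $O(s)$ words of memory each, where $s=n^\sigma$ and $\sigma\in(0,1]$. In one round a machine computes locally, then sends and receives $O(s)$ words. A word holds a point or a real number, and a machine can evaluate the distance between any two points it stores.

We use the definitions of [BFOSS26]. A random map $\varphi$ on $P$ is a *$(\Gamma,\Lambda)$-hash with diameter bound $\Delta$* if

- every cluster $\varphi^{-1}(h)$ has diameter at most $\Delta$, and
- $\mathbb E|\varphi(S)|\le\Lambda$ for every $S\subseteq P$ of diameter at most $\Delta/\Gamma$.

A set of *approximate neighborhood hash pairs* is a set that contains $(x,\varphi(y))$ whenever $d(x,y)\le\Delta/\Gamma$, and in which every pair $(x,h)$ satisfies $\varphi^{-1}(h)\subseteq B(x,2\Delta)$.

**Previous results.** Such partitions were introduced by Jia et al. [JLNRS05]. Filtser [Fil24] constructed them sequentially for doubling metrics. Czumaj et al. [CGJKV24] brought them to MPC in Euclidean space, where the hash can be fixed in advance. For doubling metrics, the best result we know is the following.

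> **Theorem** ([BFOSS26, Theorem 3]). Let $\Delta>0$ and $\Gamma\ge16$. If the aspect ratio is $n^{O(1)}$ and $\sigma\log n\ge\Omega(\mathrm{ddim})$, then a $(\Gamma,2^{O(\mathrm{ddim}/\Gamma)})$-hash with diameter bound $\Delta$ and a set of approximate neighborhood hash pairs can be constructed with high probability in $O(\mathrm{ddim}/\sigma^3)$ rounds and $\widetilde O(n)\,2^{O(\mathrm{ddim}/\Gamma)}$ total space.

We know of no other proof. The later paper [OS26b] uses the theorem with the same round bound. The proof in [BFOSS26] has four parts:

1. the MPC net construction of Andoni et al. [ANOY14], called in every cluster at every step;
2. an order-statistics analysis of exponential-shift clustering on each net;
3. a recursion on overlapping clusters, in which a point is copied to every center that nearly wins it;
4. an abort-and-repeat step that controls the random number of copies.

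**Our result.**

> **Theorem 1.** Let $P$ have aspect ratio at most $\Phi$, and suppose that
> $$\mathrm{ddim}\le\tfrac1{16}\log s\qquad\text{and}\qquad\log(4\Phi)\le s^{1/3}.\tag{1}$$
> Let $\Delta>0$, $\Gamma\ge16$ and $\Lambda=2^{640\,\mathrm{ddim}/\Gamma}$. There are a random map $\varphi$ on $P$ and random lists $A(x)$ of hash values such that, for all $x,y\in P$:
>
> (a) if $d(x,y)\le\Delta/\Gamma$, then $\varphi(y)\in A(x)$;
>
> (b) if $\varphi(y)\in A(x)$, then $d(x,y)\le\Delta$;
>
> (c) $\mathbb E|A(x)|\le\Lambda$.
>
> With high probability, an MPC algorithm outputs $\varphi$ and all the lists in $O(1/\sigma^2)$ rounds and $O(n\Lambda\log n)$ total space.

This contains the theorem of [BFOSS26]. If $\varphi(y)=\varphi(x)$, then $\varphi(y)\in A(x)$ by (a), so $d(x,y)\le\Delta$ by (b). If $S$ has diameter at most $\Delta/\Gamma$ and $x\in S$, then $\varphi(S)\subseteq A(x)$ by (a), so $\mathbb E|\varphi(S)|\le\Lambda$ by (c). Finally, $\{(x,h):h\in A(x)\}$ is a set of approximate neighborhood hash pairs by (a) and (b).

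The hypotheses (1) cover the whole range of that theorem. Its proof takes $\mathrm{ddim}\le\frac1{18}\log s$. For $\Phi=n^{O(1)}$, our second condition holds once $s\ge C\log^3n$ for a large constant $C$. That is automatic for fixed $\sigma$ and large $n$, and [BFOSS26, Lemma 3] also assumes it.

**What is new.** Our proof uses none of the four parts above. It also lowers the number of rounds from $O(\mathrm{ddim}/\sigma^3)$ to $O(1/\sigma^2)$. For fixed $\sigma$ this is a constant up to dimension $\Theta(\log n)$, where the previous bound was $O(\log n)$.

The key observation is that hierarchical ball carving splits the cell of any one point only a few times, whichever pivots are chosen (Lemma 1). This one bound does two jobs. It forces random pivots to finish all scales in $O(1/\sigma)$ batches (Lemma 2), and it pays for truncating the random radii (Lemma 3).

**Credit.** The ingredients are classical. Hierarchical ball carving with truncated exponential radii is due to Bartal [Bar96]. The calculation in Lemma 3 is the standard one for such radii; see Abraham, Bartal and Neiman [ABN11]. Assigning a point to the first trial in which it lies deep inside its cluster follows Linial and Saks [LS93] and the reduction from covers to partitions in [JLNRS05]. Growing a tree from a sample is the idea of sample sort [FM70], and Clarkson [Cla99] used sampling in metric spaces. Oh and Shin [OS26a] build a different tree of ball splits from samples in MPC, for constant doubling dimension, using balanced separators and range-space approximations.

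## 2. Splitting cells

Put
$$r=\frac\Delta\Gamma,\qquad K=16^{\mathrm{ddim}},\qquad Q=32^{\mathrm{ddim}},\qquad R_j=2^{j-1}\Delta,\qquad L=\lceil\log\Phi\rceil+1 .$$
By (1), $K\le s^{1/4}$ and $L\le s^{1/3}$.

Fix $x_0\in P$. If some point is farther than $\Phi\Delta$ from $x_0$, then all nonzero distances in $P$ exceed $\Delta$. In that case $\varphi(x)=x$ and $A(x)=\{x\}$ prove the theorem. So assume that $P\subseteq B(x_0,\Phi\Delta)\subseteq B(x_0,R_L)$.

We maintain a partition of $P$ into *cells*, each with a *level*. Initially $P$ is the only cell, and it has level $L$. A cell is *active* if its level is positive.

> **Split.** Given an active cell $C$ of level $j$, a *pivot* $q\in C$ and a number $U\in[1,Q^3]$, set
> $$\rho=\frac{R_j}{8}\,(4-\log_QU)\ \in\ \Big[\frac{R_j}8,\frac{R_j}2\Big].$$
> Replace $C$ by the cell $C\cap B(q,\rho)$ of level $j-1$ and, if it is nonempty, the cell $C\setminus B(q,\rho)$ of level $j$.

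Since $\rho\le R_{j-1}$, every cell of level $j$ lies in a ball of radius $R_j$. In particular, cells of level $0$ have diameter at most $\Delta$.

**Lemma 1.** *In any sequence of splits, the cell containing a given point $x$ is split at most $K$ times at each level. Hence it is split at most $KL$ times in all.*

*Proof.* Let $q_1,q_2,\dots$ be the pivots that split the cell of $x$ while it has level $j$. They all belong to the first level-$j$ cell of $x$, so they lie in one ball of radius $R_j$.

If $a<b$, then $x$ stayed at level $j$ in split $a$. From then on its cell, which contains $q_b$, avoids $B(q_a,R_j/8)$. So the pivots are pairwise more than $R_j/8$ apart. Four applications of the doubling property cover the ball of radius $R_j$ by at most $K$ balls of radius $R_j/16$, and each of these holds at most one pivot. ∎

## 3. Random pivots and random radii

Let $k=\lceil s^{2/3}\rceil$.

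> **Phase.** For each cell $C$ that is active at the start of the phase, repeat the following $k$ times. Draw $z$ uniformly from the original set $C$, and then draw $U$ uniformly from $[1,Q^3]$. If the cell that now contains $z$ is active, split it using $z$ and $U$.

All draws are independent. A *run* performs phases until no cell is active. Every phase splits every active cell, so a run ends by Lemma 1. In fact it ends quickly.

**Lemma 2.** *The cell of a given point $x$ is active after $m$ phases with probability at most $n\,s^{-m/12}$.*

*Proof.* Let $w$ be the size of the cell of $x$ if that cell is active, and $0$ otherwise. This number never increases.

Condition on the state at the start of a phase in which $x$ lies in an active cell $C$. Let $w_i$ be the value of $w$ after $i$ of the $k$ steps for $C$, so $w_0=|C|$. Given the past, step $i+1$ splits the cell of $x$ with probability $w_i/w_0$. By Lemma 1,
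$$KL\ \ge\ \sum_{i=0}^{k-1}\frac{\mathbb E\,w_i}{w_0}\ \ge\ k\,\frac{\mathbb E\,w_k}{w_0}.$$
So each phase multiplies $\mathbb E\,w$ by at most $KL/k\le s^{1/4+1/3-2/3}=s^{-1/12}$. Initially $w=n$, and $w\ge1$ while the cell is active. Markov's inequality finishes the proof. ∎

The *margin* $\mu(x)$ of a point in a run is the minimum of $|d(x,q)-\rho|$ over all splits of cells containing $x$. If $d(x,y)<\mu(x)$, the triangle inequality puts $y$ on the same side as $x$ in each of these splits. The two points therefore undergo the same splits, and
$$d(x,y)<\mu(x)\quad\Longrightarrow\quad x,y\text{ end in the same cell, and }\mu(y)\ge\mu(x)-d(x,y).\tag{2}$$

**Lemma 3.** *For every $x\in P$, we have $\Pr[\mu(x)>2r]\ge1/\Lambda$.*

*Proof.* Fix a level $j\ge1$, and condition on the history up to the moment when the cell of $x$ reaches level $j$. Consider the splits of the cell of $x$ at this level. Say that such a split

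- *touches* if $\rho\ge d(x,q)-2r$, and
- *swallows* if $\rho>d(x,q)+2r$.

The last of these splits has $\rho\ge d(x,q)$, so some split touches. Call level $j$ *good* if the first split that touches also swallows. In that case $x$ leaves level $j$ at that split, and all its level-$j$ splits have $|d(x,q)-\rho|>2r$.

Put $\theta=Q^{-32r/R_j}$ and $\varepsilon=1/(Q^3-1)$. Since $R_j\ge\Delta\ge16r$ and $Q\ge2K$,
$$\theta\ \ge\ Q^{-2}\ \ge\ K\varepsilon .$$

Multiplying $U$ by $\theta$ adds $4r$ to $\rho$. So, given the past and the pivot, there is a number $v>0$ such that the split touches exactly when $U\le v$, and swallows exactly when $U<\theta v$. We claim that
$$\Pr[U<\theta v]\ \ge\ \theta\Pr[U\le v]-(1-\theta)\varepsilon.\tag{3}$$
For $v<1$ the right side is not positive. For $1\le v\le Q^3$ it equals $(\theta v-1)\varepsilon$, which is at most the left side. As $v$ grows beyond $Q^3$, the right side stays constant and the left side does not decrease. This proves (3).

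Let $G_a$ be the event that an $a$-th split takes place at this level and no earlier one touches. This event is determined before the number $U$ of split $a$ is drawn, so (3) gives
$$\Pr[G_a\text{ and split }a\text{ swallows}]\ \ge\ \theta\Pr[G_a\text{ and split }a\text{ touches}]-(1-\theta)\varepsilon.$$
Sum over $a\le K$. By Lemma 1, exactly one of the events on the right occurs. Hence
$$\Pr[\text{level }j\text{ is good}]\ \ge\ \theta-(1-\theta)K\varepsilon\ \ge\ \theta^2\ =\ Q^{-64r/R_j}.$$

This bound holds whatever happened at higher levels. Since $\sum_{j\ge1}1/R_j=2/\Delta$, all levels are good with probability at least $Q^{-128/\Gamma}=1/\Lambda$. In that case $\mu(x)>2r$. ∎

## 4. Proof of Theorem 1

### The hash

Consider independent runs $i=1,2,\dots$. Let $C_i(x)$ be the final cell of $x$ in run $i$, and let $\mu_i(x)$ be its margin. Define
$$\begin{aligned}
\varphi(x)&=(i,C_i(x))&&\text{for the least }i\text{ with }\mu_i(x)>r,\\
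A(x)&=\{(i,C_i(x)):i\le\tau(x)\},&&\text{where }\tau(x)\text{ is the least }i\text{ with }\mu_i(x)>2r.
\end{aligned}$$
By Lemma 3, these indices exist almost surely.

(a) Let $d(x,y)\le r$ and $\varphi(y)=(i,C_i(y))$. By (2), the margin of $y$ in run $\tau(x)$ exceeds $r$, so $i\le\tau(x)$. Since $\mu_i(y)>r$, (2) also gives $C_i(y)=C_i(x)$. Hence $\varphi(y)\in A(x)$.

(b) If $\varphi(y)\in A(x)$, then $x$ and $y$ share a cell of level $0$ in some run. Hence $d(x,y)\le\Delta$.

(c) By Lemma 3, $|A(x)|=\tau(x)$ is a geometric random variable with mean at most $\Lambda$.

### The algorithm

Fix a constant $c\ge1$. Perform the first $T=\lceil(c+1)\Lambda\ln n\rceil$ runs in parallel, for $m$ phases each. By (1), $\Lambda\le2^{40\,\mathrm{ddim}}\le s^{5/2}$, so $T=n^{O(1)}$. There are two ways to fail.

- Some $\tau(x)$ exceeds $T$. By Lemma 3, this has probability at most $ne^{-T/\Lambda}\le n^{-c}$.
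- Some run is unfinished. By Lemma 2, this has probability at most $Tn^2s^{-m/12}$, which is at most $n^{-c}$ for a suitable $m=O(1/\sigma)$.

Otherwise these runs determine $\varphi$ and all the lists.

We use two standard primitives [Goo99, GSZ11]. Given $N=n^{O(1)}$ records of $O(1)$ words, each of the following takes $O(1/\sigma)$ rounds and $O(N)$ total space:

- *Sorting* places the records in key order, $\lceil s\rceil$ to a machine.
- *Aggregation* gives every record the minimum, maximum or sum of a field over all records with the same key.

A broadcast of $x_0$ and one aggregation detect the trivial case of Section 2. After that we keep one record for each point in each run, so $N=nT$. The record holds the point's margin so far and the level and name of its cell. A cell is named by the pivot, level and side of the split that created it. Names are unique within a run, because a pivot drops a level as soon as it is used.

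To perform a phase, sort the records by run and cell. Each cell then occupies an interval of ranks, whose endpoints are found by aggregation. A cell stored on a single machine is processed there, one draw at a time. Each machine meets at most two other cells. For each such active cell:

1. Its first machine draws $k$ uniform ranks from the interval and $k$ values of $U$. It fetches the points $z_1,\dots,z_k$ with those ranks. No machine receives more than $2k$ requests.
2. The list $(z_1,U_1),\dots,(z_k,U_k)$ is sent to all machines of the cell along a tree of fan-out $\lceil s^{1/3}\rceil$. This takes $O(1/\sigma)$ rounds and $O(s)$ words per machine.
3. Each machine replays the $k$ steps on its own points together with copies of $z_1,\dots,z_k$. It can do so because the effect of a step on a point depends only on $U$, the current cells and levels of the point and the pivot, and their distance.

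A phase therefore takes $O(1/\sigma)$ rounds. After the last phase, aggregation by point finds the two least indices that define $\varphi(x)$ and $A(x)$. In all we use $O(m/\sigma)=O(1/\sigma^2)$ rounds and $O(nT)=O(n\Lambda\log n)$ space. ∎

## 5. Remarks

**Conditioning on success.** Since $|A(x)|\ge1$, conditioning on any event of probability at least $1/2$ raises $\mathbb E|A(x)|$ to at most $1+2(\Lambda-1)\le\Lambda^2$. So the output is a $(\Gamma,2^{O(\mathrm{ddim}/\Gamma)})$-hash even when conditioned on success, however large $\Gamma$ is.

By Markov's inequality, the event may also include $\sum_x|A(x)|\le4n\Lambda$. Run $O(\log n)$ copies of the algorithm and keep the first in which this event holds. With high probability this yields only $O(n\Lambda)$ pairs, which is the form of the theorem quoted in [OS26b].

**Applications.** The reductions for facility location, $k$-median and $k$-means in [BFOSS26, Sections 4.2–4.3] need only approximate neighborhood hash pairs and $O(1/\sigma)$ further rounds. Their round bounds therefore also become $O(1/\sigma^2)$. The tree embedding in that paper relies on a separate neighborhood oracle (its Theorem 4), which we do not treat here.
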